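\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}{Claim}[Theorem]
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\an}{\mathrm{an}}

\begin{document}

\title{Constant factors and the Dirichlet property}
\author{Claude}
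\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which canonical adelic $\RR$-Cartier divisors of an algebraic dynamical system are effective up to $\RR$-linear equivalence. The criterion holds over function fields of any characteristic, number fields and trivially valued fields. The divisor need be neither ample nor an eigenvector of the endomorphism, and automorphisms are allowed. Over a function field, effectivity has exactly two sources: totally periodic hypersurfaces, and quotients of the system defined over the constant field.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a normal projective variety over a field $K$ equipped with a family $M$ of absolute values. An \emph{adelic $\RR$-Cartier divisor} $\overline D=(D,g)$ consists of an $\RR$-Cartier divisor $D$ on $X$ and a Green function $g_v$ of $D$ for each $v\in M$. It is \emph{effective} if $D\geqslant 0$ and all $g_v\geqslant0$. Following Moriwaki \cite{Mo}, one says that $\overline D$ satisfies the \emph{Dirichlet property} if $\overline D+\widehat{(s)}$ is effective for some $s\in\Rat(X)^\times_\RR:=\Rat(X)^\times\otimes_\ZZ\RR$.

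Dynamical systems provide the basic test for this property. Let $f:X\to X$ be a surjective endomorphism over a number field, and suppose that $f^*\overline D=d\overline D+\widehat{(\varphi)}$ with $d>1$. Chen and Moriwaki \cite{CM15} showed that the Dirichlet property fails if $D$ is ample and the preperiodic points are analytically dense at an infinite place. In \cite[Theorem~1.1]{CM17} they showed that it holds if $D$ is effective and $\varphi$ lies in a finite-dimensional $f^*$-stable subspace of $\Rat(X)^\times_\RR$. Further negative examples, on K3 surfaces, are due to Pineiro \cite{Pi}. The problem is also posed in \cite{CM17} over function fields and trivially valued fields. For curves over a trivially valued field it is solved in \cite{CM17,CM20b}.

In this article we solve the dynamical problem in all three settings and in every dimension. We also allow a more general equation for $\overline D$.

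We may assume that $K$ is algebraically closed (see Conventions and terminology~\ref{CT:fields}). Our only hypothesis on $M$ concerns the set
\[
\mathcal B:=\{c\in K^\times_\RR\mid |c|_v\leqslant 1\text{ for all }v\in M\}.
\]
We assume that one of the following holds:
\begin{enumerate}
\item[(A)] $K$ has characteristic zero and $\mathcal B=\{1\}$;
\item[(G)] $\mathcal B=k^\times_\RR$ for an algebraically closed subfield $k$ of $K$.
\end{enumerate}
Number fields lead to (A). Function fields, of any transcendence degree and characteristic, lead to (G), and so do trivially valued fields.

A polynomial $Q\in\RR[T]$ is \emph{hyperbolic} if it has no complex root of modulus one. Given a surjective endomorphism $f$ of $X$, we say that $\overline D$ is \emph{canonical} if
\begin{equation}\label{eq:can}
Q(f^*)\overline D=\widehat{(\varphi)}
\end{equation}
for some hyperbolic $Q$ and some $\varphi\in\Rat(X)^\times_\RR$. The situation above is the case $Q=T-d$. The definition also covers the admissible extensions of arbitrary divisor classes on a polarised system \cite{YZ}, the sums of canonical divisors of different degrees considered in \cite[\S9]{BS}, and the divisor which defines Silverman's height on a K3 surface \cite{Si}.

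\begin{Definition}
A prime divisor $P$ on $X$ is \emph{totally periodic} if $f^{-m}(P)=P$ as sets for some $m\geqslant1$.

In case (G), a \emph{constant factor} of $f$ is a field $F$ with $k\subseteq F\subseteq\Rat(X)$ and $f^*F\subseteq F$, which is linearly disjoint from $K$ over $k$. We say that $P$ is \emph{$F$-vertical} if $\ord_P$ is non-trivial on $F^\times$. The factor $F=k$ is called \emph{trivial}. In case (A) we agree that there is only a trivial constant factor, for which $F^\times_\RR=\{1\}$ and no divisor is vertical.

A divisor is \emph{special} if there is a constant factor $F$ such that each of its components is totally periodic or $F$-vertical.
\end{Definition}

Geometrically, a constant factor is a dominant rational map $X\dashrightarrow Y_K$ which semi-conjugates $f$ to a rational self-map of $Y$, where $Y$ and its self-map are defined over $k$. Our main result is the following.

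\begin{Theorem}\label{Thm:main}
A canonical adelic $\RR$-Cartier divisor $\overline D$ satisfies the Dirichlet property if and only if $D$ is $\RR$-linearly equivalent to an effective special divisor. More precisely, if $D$ is effective and $\varphi$ is as in \eqref{eq:can}, the following are equivalent.
\begin{enumerate}
\item[\rm(1)] $\overline D+\widehat{(c)}$ is effective for some $c\in K^\times_\RR$.
\item[\rm(2)] For some constant factor $F$, the elements $f^{n*}\varphi$, $n\geqslant0$, span a finite-dimensional subspace of $\Rat(X)^\times_\RR/F^\times_\RR$.
\item[\rm(3)] $D$ is special.
\end{enumerate}
\end{Theorem}

The first assertion follows from the second, since every $\overline D+\widehat{(s)}$ is canonical. Thus the theorem also determines the divisors of all effective representatives of $\overline D$. The theorem of Chen and Moriwaki is contained in the implication (2)$\Rightarrow$(1), for a number field and $Q=T-d$. Over a function field their finiteness condition is too restrictive. Example~\ref{Ex:plane} gives a non-isotrivial endomorphism of $\PP^2$ for which the Dirichlet property holds, although there is no totally periodic curve and no effective representative of $D$ satisfies that condition.

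\begin{Corollary}\label{Cor:Pn}
Let $f$ be an endomorphism of $\PP^n_K$ given by forms of degree $d\geqslant2$, and let $\overline D$ be canonical, with $D$ a hyperplane. The Dirichlet property holds if and only if $f$ has a totally periodic hypersurface or a non-trivial constant factor. For $n=1$, it holds if and only if an iterate of $f$ is conjugate to a polynomial or, in case {\rm(G)}, $f$ is conjugate to an element of $k(z)$.
\end{Corollary}

\begin{Corollary}\label{Cor:etale}
Suppose that $f$ is \'etale, for instance an automorphism, and has no non-trivial constant factor. Then a canonical $\overline D$ satisfies the Dirichlet property if and only if $D$ is $\RR$-principal.
\end{Corollary}

The proof of necessity starts from the observation, made in \cite{CM15}, that the Green functions of an effective divisor vanish at points of height zero outside its support. In our generality periodic points need not be Zariski dense. We replace them by certain periodic subvarieties, constructed by the method of reduction to finite fields of Fakhruddin \cite{Fa} and Xie \cite{Xi}. For sufficiency, the compactness argument of \cite{CM17} is not available, since $F^\times_\RR/k^\times_\RR$ is infinite-dimensional when $F\neq k$. Instead we compare the system with one of its specialisations over $k$, and apply a minimum principle.

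Descent to the constant field is a familiar phenomenon in the study of the Northcott property \cite{Ba,CH}. For $\PP^1$ over a number field, Corollary~\ref{Cor:Pn} is an arithmetic relative of Lopes's characterisation of polynomials (see \cite{OS}). We use none of these results.

The article is arranged as follows. Section~\ref{Sec:Green} contains the facts we need on Green functions, and Section~\ref{Sec:leaves} the construction of periodic subvarieties. We prove (1)$\Rightarrow$(2)$\Rightarrow$(3) in Section~\ref{Sec:nec}. Section~\ref{Sec:suff} contains the proof of (3)$\Rightarrow$(1), the corollaries and some examples.

\renewcommand{\thesubsubsection}{\arabic{subsubsection}}
\subsection*{Conventions and terminology}

\subsubsection{}\label{CT:const}
Let $G$ be a multiplicative abelian group. Any $s\in G_\RR$ can be written as $s_1^{a_1}\cdots s_r^{a_r}$, with $s_i\in G$ and with $a_1,\dots,a_r$ linearly independent over $\QQ$. We fix such an expression and call the $s_i$ the \emph{constituents} of $s$. If $\chi:G\to G'$ is a homomorphism and $\chi_\RR(s)$ is trivial, then every $\chi(s_i)$ is torsion. In particular, for $s\in\Rat(X)^\times_\RR$ one has $\Supp(s_i)\subseteq\Supp(s)$, and $(s)=0$ implies $s\in K^\times_\RR$.

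\subsubsection{}
Varieties are integral. On a normal variety, an $\RR$-Cartier divisor with non-negative coefficients is a positive combination of effective Cartier divisors. A surjective endomorphism $f$ of a normal projective variety is finite, so $f^*$ acts on Weil divisors. The coefficient of $P$ in $f^*D$ is the coefficient of $f(P)$ in $D$, multiplied by the ramification index of $f$ along $P$.

\subsubsection{}
Green functions are of $C^0$-type, as in \cite{CM17}. Thus $g_v+\log|e|_v$ extends continuously wherever $e$ is a local equation of $D$. They are defined on the analytification $X_v^{\an}$ over the completion $K_v$, in the sense of \cite{Be} if $v$ is non-archimedean. We put $\widehat{(s)}=((s),-\log|s|_v)$. Green functions of effective divisors are bounded below, and inequalities between Green functions may be checked over any non-empty Zariski open set. No compatibility between different places will be needed.

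\subsubsection{}\label{CT:poly}
For $R=\sum r_jT^j\in\RR[T]$ we put $R(f^*)\varphi=\prod(f^{j*}\varphi)^{r_j}$. An $\RR$-Cartier divisor $D$ is \emph{hyperbolic} if $Q(f^*)D$ is $\RR$-principal for some hyperbolic $Q$. Define $Q_m$ by $Q_m(T^m)=\prod_{\zeta^m=1}Q(\zeta T)$. Then $Q_m$ is real and hyperbolic, and $Q(T)$ divides $Q_m(T^m)$. Hence hyperbolic divisors, and likewise canonical ones, remain so when $f$ is replaced by an iterate. Both classes are stable under linear combinations.

\subsubsection{}\label{CT:fields}
Suppose that the data are given on a normal, geometrically integral projective scheme over a field $K_0$. We pass to an algebraic closure $K$, with all extensions of the given absolute values, and to the normalisation of the base change. This does not affect the Dirichlet property. Indeed, if $\overline D+\widehat{(s)}\geqslant0$ with $s$ defined over a finite normal extension $K_1$, the same holds for the geometric mean $N_{K_1/K_0}(s)^{1/[K_1:K_0]}$ of the conjugates of $s$. Here are the main examples.

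(i) If $K_0$ is trivially valued, then (G) holds with $k=K$.

(ii) Let $K_0$ be the function field of a normal projective variety, with the absolute values given by its prime divisors. Let $k$ be the algebraic closure of the ground field. An element of $\mathcal B$ has an effective divisor on a finite normal cover. This divisor is zero because its degree is zero. Hence (G) holds.

(iii) Let $K_0$ be a number field or, more generally, a proper adelic curve \cite{CM20a} each of whose finite extensions has the Northcott property. A null set of places may be discarded. By the product formula, the seminorm $\int\bigl|\log|c|_v\bigr|\,dv$ vanishes on $\mathcal B$. By the Northcott property and Minkowski's theorem, it is a norm on the real span of any finitely generated subgroup of $K^\times$. Hence $\mathcal B=\{1\}$, and either (A) holds, or (G) holds with $k=\overline{\mathbb F}_p$.

\section{Green functions and endomorphisms}\label{Sec:Green}

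Throughout this section, $f$ is a surjective endomorphism of a normal projective variety $X$ over $K$.

\subsection{Canonical Green functions}

\begin{Lemma}\label{Lem:unique}
Suppose that $Q(f^*)D=(\varphi)$ with $Q$ hyperbolic. For each $v$ there is at most one Green function $g_v$ of $D$ with $Q(f^*)g_v=-\log|\varphi|_v$. It exists if all roots of $Q$ have modulus $>1$, or if $f$ is an automorphism.
\end{Lemma}

\begin{proof}
Two Green functions of $D$ differ by a continuous function, so we consider $Q(f^*)$ on $C^0(X_v^{\an},\CC)$. On this space $f^*$ is an isometry. Hence $f^*-\alpha$ is injective for $|\alpha|\neq1$. A geometric series inverts it if $|\alpha|>1$, or if $|\alpha|<1$ and $f$ is invertible. It remains to factor $Q$ and to take real parts.
\end{proof}

\subsection{Totally periodic divisors}

Let $\Delta$ be a Weil $\RR$-divisor with totally periodic components. For a suitable $m\geqslant1$, each component $P$ satisfies $f^{m*}P=\lambda_PP$ with an integer $\lambda_P\geqslant1$. Grouping the components according to $\lambda_P$, we obtain a decomposition
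\begin{equation}\label{eq:dec}
\Delta=\sum\nolimits_\lambda\Delta_\lambda,\qquad f^{m*}\Delta_\lambda=\lambda\Delta_\lambda .
\end{equation}
By Lagrange interpolation, $\Delta_\lambda$ is obtained by applying a polynomial in $f^{m*}$ to $\Delta$. It is therefore $\RR$-Cartier, or hyperbolic, whenever $\Delta$ is. We call $\Delta$ \emph{expanding} if it is $\RR$-Cartier, its components are totally periodic, and $\Delta_1=0$.

\begin{Lemma}\label{Lem:finite}
Let $\Delta$ be a Weil $\RR$-divisor. The divisors $f^{n*}\Delta$ span a finite-dimensional space if and only if all components of $\Delta$ are totally periodic. Suppose that this holds and that $\Delta$ is hyperbolic. Then $\Delta_1$ is $\RR$-principal. If moreover $\Delta\geqslant0$, then $\Delta$ is expanding.
\end{Lemma}

\begin{proof}
The span is finite-dimensional if and only if the set $\mathcal P$ of components of all the $f^{n*}\Delta$ is finite. This is clearly so if the components of $\Delta$ are totally periodic. Conversely, suppose that $\mathcal P$ is finite. The map $P\mapsto f(P)$ is surjective on prime divisors, and the inverse image of $\mathcal P$ is contained in $\mathcal P$. By counting, this inverse image equals $\mathcal P$ and $f$ permutes $\mathcal P$. So every element of $\mathcal P$ is totally periodic.

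If $Q(f^*)\Delta$ is $\RR$-principal with $Q$ hyperbolic, then so is $Q_m(f^{m*})\Delta_1=Q_m(1)\Delta_1$, and $Q_m(1)\neq0$. Finally, an effective $\RR$-principal divisor is zero.
\end{proof}

\begin{Lemma}\label{Lem:expanding}
Let $(\Delta,g)$ be canonical, with $\Delta$ expanding. With the notation \eqref{eq:dec}, let $\gamma_{\lambda,v}$ be the Green function of $\Delta_\lambda$ such that $f^{m*}\gamma_{\lambda,v}=\lambda\gamma_{\lambda,v}$. Then there is $c\in K^\times_\RR$ such that
\[
g_v-\log|c|_v=\sum\nolimits_\lambda\gamma_{\lambda,v}\qquad\text{for all }v\in M.
\]
If $\Delta\geqslant0$, this function has infimum $0$.
\end{Lemma}

\begin{proof}
Write $Q(f^*)(\Delta,g)=\widehat{(\varphi)}$ and put $R=\prod_\lambda(T^m-\lambda)$, the product being over the $\lambda\geqslant2$ which occur. Since $R(f^*)\Delta=0$, the element $c_0=R(f^*)\varphi$ lies in $K_\RR^\times$. Put $c=c_0^{-1/(QR)(1)}$. Both sides of the asserted equality are Green functions of $\Delta$ killed by $(QR)(f^*)$. They agree by Lemma~\ref{Lem:unique}.

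If $\Delta\geqslant0$, then $\inf\gamma_{\lambda,v}$ is finite and equal to $\lambda\inf\gamma_{\lambda,v}$, so $\gamma_{\lambda,v}\geqslant0$. Choose $x\in X_v^{\an}$ outside the support of $\Delta$, and $x_n$ with $f^{mn}(x_n)=x$. Then $\gamma_{\lambda,v}(x_n)=\lambda^{-n}\gamma_{\lambda,v}(x)$ tends to $0$ for every $\lambda$.
\end{proof}

\subsection{A minimum principle}

We need a form of the non-archimedean maximum modulus principle with real coefficients. Fix a non-archimedean $v$. Let $W$ be a normal projective variety of dimension $e$ over $K$, and let
\[
\rho:W\longrightarrow\PP^{N_1}\times\dots\times\PP^{N_r}
\]
be a finite morphism. Write its $i$-th component as $(z_{i0}:\dots:z_{iN_i})$ with $z_{ij}\in\Rat(W)$, and put $\ell_i=\log\max_j|z_{ij}|$. A Green function is \emph{$\rho$-standard} if it has the form
\[
G=\sum\nolimits_i a_i\ell_i-\log|s|,\qquad a_i\in\RR,\quad s\in\Rat(W)^\times_\RR .
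\]
Let $\Sh(\rho)$ be the set of $\xi\in W_v^{\an}$ such that the reduction of $\rho(\xi)$ has a Zariski closure of dimension $e$.

\begin{Lemma}\label{Lem:min}
The set $\Sh(\rho)$ is finite, non-empty, and lies over the generic point of $W$. If $G$ is a $\rho$-standard Green function of an effective divisor, then $G\geqslant\min_{\Sh(\rho)}G$ on $W_v^{\an}$.
\end{Lemma}

\begin{proof}
Let $\widetilde W$ be the special fibre of the closure of $\rho(W)$ over the valuation ring of $v$. By flatness it has dimension $e$. The residue field is infinite. So there are $e+1$ linear forms in the Segre coordinates, with coefficients in the valuation ring, whose reductions have no common zero on $\widetilde W$. Let $w_0,\dots,w_e$ be their values on the products $z_{1j_1}\cdots z_{rj_r}$. Then $\log\max_j|w_j|=\sum_i\ell_i$. The morphism $\tau=(w_0:\dots:w_e):W\to\PP^e$ is finite, and so is the reduced projection $\widetilde W\to\PP^e$. Hence $\Sh(\rho)$ is the fibre of $\tau$ over the Gauss point. This proves the first assertion.

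Fix $x\in W_v^{\an}$ outside the zeros and poles of the non-zero $z_{ij}$ and of the constituents of $s$. Regard the $a_i$ and the exponents of these constituents as parameters. The parameters giving an effective divisor form a rational polyhedral cone. Both $G(x)$ and $\min_{\Sh(\rho)}G$ are continuous and positively homogeneous in them. We may therefore assume that $a_i\in\ZZ$ and $s\in\Rat(W)^\times$.

For each $i$ there is a $j$ such that $\ell_i-\log|z_{ij}|$ vanishes at $x$. This is a non-negative Green function of an effective divisor. Adding it to $G$ leaves $G(x)$ unchanged and does not decrease $\min_{\Sh(\rho)}G$. So we may also assume that all the $a_i$ are equal to one integer $a\geqslant1$.

Now $s$ is a global section of $\tau^*\mathcal O(a)$, of norm $\exp(-G)$. As $\tau$ is finite and $\PP^e$ is normal, its minimal equation over $\PP^e$ reads
\[
s^N+\sigma_1(w)s^{N-1}+\dots+\sigma_N(w)=0,
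\]
with $\sigma_l$ a form of degree $al$. The ultrametric inequality gives $\exp(-G(x))\leqslant\max_l\|\sigma_l\|^{1/l}$, where $\|\cdot\|$ is the Gauss norm. The right-hand side is the largest norm of a root of the equation over the Gauss point, which is $\max_{\Sh(\rho)}\exp(-G)$.
\end{proof}

\section{Periodic subvarieties attached to a hyperbolic divisor}\label{Sec:leaves}

In this section $K$ is an arbitrary algebraically closed field, and $f$ is a surjective endomorphism of a normal projective variety $X$ over $K$. We fix an \emph{effective} $\RR$-Cartier divisor $D$ with $Q(f^*)D=(\varphi)$, where $Q$ is hyperbolic.

\subsection{Leaves}

Let $\mathcal U(D)$ be the group of $s\in\Rat(X)^\times$ which are invertible outside the support of $D+f^*D+\dots+f^{N*}D$ for some $N$. It is stable under $f^*$ and contains the constituents of $\varphi$. Fix a finite subset $\Lambda\subset\mathcal U(D)$ whose real span contains $\varphi$. Let $\Gamma$ be the group generated by the $f^{n*}s$, for $s\in\Lambda$ and $n\geqslant0$.

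\begin{Definition}
A closed subvariety $Z\subseteq X$ is \emph{admissible} if $f^m(Z)=Z$ for some $m\geqslant1$ and no $f^n(Z)$, $n\geqslant 0$, is contained in $\Supp(D)$. The elements of $\Gamma$ then restrict to non-zero rational functions on $Z$. If these are all constant, we call $Z$ a \emph{leaf}.
\end{Definition}

Let $Z$ be admissible, with $f^m(Z)=Z$. Let $h$ be the endomorphism of the normalisation $Z^\nu$ induced by $f^m$. Let $B_N$ be the pull-back to $Z^\nu$ of $D+f^*D+\dots+f^{N*}D$. It is effective. Since $Q(T)$ divides $Q_m(T^m)$, we have
\begin{equation}\label{eq:restr}
Q_m(h^*)B_N=(\psi_N|_Z)\quad\text{for some }\psi_N\in\Gamma_\RR .
\end{equation}
In particular $B_N$ is hyperbolic for $h$.

\begin{Lemma}\label{Lem:key}
If $t|_Z$ is invariant under $h$ for every $t\in\Gamma$, then $Z$ is a leaf.
\end{Lemma}

\begin{proof}
By \eqref{eq:restr} we have $(h^*-1)Q_m(h^*)B_N=0$. By Lemma~\ref{Lem:finite}, whose proof does not involve $M$, the divisor $B_N$ is expanding. Let $t\in\Gamma$. For large $N$, the divisor of $t|_Z$ on $Z^\nu$ is supported in $B_N$, so an iterate of $h^*$ multiplies each of its components by an integer $\geqslant2$. As this divisor is fixed by $h^*$, it is zero.
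\end{proof}

\subsection{Density of the leaves}

We use the following case of a theorem of Hrushovski \cite[Theorem~0.1]{Va}. Let $Y$ be a geometrically irreducible variety over $\mathbb F_q$, let $Y'\subseteq Y$ be a non-empty open subset, and let $u:Y'\to Y$ be a dominant morphism, all defined over $\mathbb F_q$. Then there are $l\geqslant1$ and $y\in Y'(\overline{\mathbb F}_q)$ with $u(y)=\mathrm{Fr}_q^l(y)$. Note that $u^n(y)=\mathrm{Fr}_q^{nl}(y)$ for all $n$. Thus $y$ is periodic and its orbit lies in $Y'$.

\begin{Proposition}\label{Pro:dense}
The union of the leaves is Zariski dense in $X$.
\end{Proposition}

\begin{proof}
Let $L$ be the algebraic closure of $K(\Gamma)$ in $\Rat(X)$. It is stable under $f^*$. Enlarging $\Lambda$ inside $\Gamma$, we may assume that it contains a transcendence basis of $L/K$. Choose a smooth variety $Y$ with function field $L$. We obtain dominant rational maps $\pi:X\dashrightarrow Y$ and $u:Y\dashrightarrow Y$ with $\pi f=u\pi$. The generic fibre of $\pi$ is geometrically irreducible, since $L$ is algebraically closed in $\Rat(X)$.

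Let $U$ be a non-empty open subset of $X$. We look for a leaf which meets $U$. After shrinking $U$ and $Y$, we may assume the following.
\begin{enumerate}
\item[(a)] $U\cap\Supp(D)=\emptyset$, and $\pi:U\to Y$ is a faithfully flat morphism with geometrically irreducible fibres.
\item[(b)] The elements of $\Lambda$ are invertible on $Y$ and define a quasi-finite morphism $Y\to\mathbb G_m^\Lambda$.
\item[(c)] There is a non-empty open subset $U'\subseteq U\cap f^{-1}(U)$ such that $u$ is a dominant morphism from $Y':=\pi(U')$ to $Y$, and $\pi f=u\pi$ on $U'$.
\end{enumerate}
Let $\Phi_m\subseteq Y$ be the locally closed subscheme defined by the conditions $y,u(y),\dots,u^{m-1}(y)\in Y'$ and $u^m(y)=y$.

\begin{Claim}
The scheme $\Phi_m$ is finite, and for $y\in\Phi_m(K)$ the closure of $\pi^{-1}(y)$ in $X$ is a leaf.
\end{Claim}

For an irreducible locally closed $C\subseteq Y$, let $Z_C$ be the closure of $\pi^{-1}(C)$. It is irreducible by (a). For $y\in Y'(K)$, condition (c) gives $f(Z_y)\subseteq Z_{u(y)}$. This is an equality, since $f$ is finite and the fibres of $\pi$ have the same dimension. Now let $C$ be a component of $\Phi_m$. Then $f^m(Z_C)=Z_C$ and every $f^n(Z_C)$ meets $U$, so $Z_C$ is admissible. For $s\in\Lambda$, the restriction of $f^{n*}s$ to $Z_C$ is $s\circ u^n\circ\pi$, which is invariant under $f^m$. By Lemma~\ref{Lem:key}, $Z_C$ is a leaf. Hence the elements of $\Lambda$ are constant on $C$, and $C$ is a point by (b). This proves the claim.

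It remains to show that some $\Phi_m$ is non-empty. Write $D$ as a positive combination of effective Cartier divisors. Spread out these divisors, the elements of $\Lambda$, and the varieties and maps above over a finitely generated subring $A\subset K$. The identity $Q(f^*)D=(\varphi)$ spreads out too, being a real combination of finitely many integral relations between Cartier divisors. After inverting an element of $A$, the model $Y_A$ is smooth over $A$, and every geometric fibre satisfies the standing assumptions of this section together with (a)--(c). The proof of the claim used nothing else, so the claim holds in every geometric fibre.

Let $\mathfrak p$ be a maximal ideal of $A$. Its residue field is finite. By Hrushovski's theorem, for some $m$ the model $\Phi_{m,A}$ has a closed point $y$ over $\mathfrak p$. As $Y_A$ is smooth over $A$, the subscheme $\Phi_{m,A}$ is locally defined in $Y_A$ by $\dim Y$ equations. So a component of $\Phi_{m,A}$ through $y$ has dimension at least $\dim A$ at $y$. By the claim, its fibre over $\mathfrak p$ is finite. It therefore dominates $\Spec A$, and $\Phi_m\neq\emptyset$.
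\end{proof}

\begin{Corollary}\label{Cor:eigen}
Let $t\in\mathcal U(D)$. If $f^*t=ct$ with $c\in K^\times$, then $t$ is constant.
\end{Corollary}

\begin{proof}
We may assume that $t\in\Lambda$. Restricting to a leaf of period $m$, we see that $c^m=1$. Hence $f^{m*}t=t$.

Suppose that $t$ is not constant. Let $\theta$ be an indeterminate and $K'$ an algebraic closure of $K(\theta)$. Consider the points of $X_{K'}$ which lie over the generic point of $X$ and at which $t=\theta$. They form a non-empty finite set, mapped into itself by $f^m$. One of them is thus fixed by some $f^l$, $l\geqslant1$. Its closure $X'$ is an admissible subvariety of $X_{K'}$.

By \eqref{eq:restr}, Proposition~\ref{Pro:dense} applies to the normalisation of $X'$, with the endomorphism induced by $f^l$, the divisor $B_{l-1}$ and the group $\Gamma|_{X'}$. The image in $X_{K'}$ of a leaf of this system is a leaf $Z'$ of $f$, on which $t=\theta$. Let $Z$ be the closure of the image of $Z'$ in $X$. It is admissible. If $f^r(Z')=Z'$, then $f^r(Z)=Z$, and the inclusion $\Rat(Z)\subseteq\Rat(Z')$ commutes with $f^{r*}$. So all elements of $\Gamma|_Z$ are invariant under $f^r$. By Lemma~\ref{Lem:key}, $t|_Z\in K$. This contradicts $t|_{Z'}=\theta$.
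\end{proof}

\section{A necessary condition for the Dirichlet property}\label{Sec:nec}

From now on we keep the assumptions of the introduction.

\subsection{Preliminaries on constant factors}

\begin{Lemma}\label{Lem:factor}
In case {\rm(G)}, let $F$ be a constant factor.
\begin{enumerate}
\item[\rm(1)] $F$ is finitely generated over $k$.
\item[\rm(2)] The algebraic closure of $F$ in $\Rat(X)$ is a constant factor.
\item[\rm(3)] A prime divisor $P$ is $F$-vertical if and only if $f(P)$ is.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The subfield $KF$ of $\Rat(X)$ is finitely generated over $K$. So $KF=KF_1$ for a subfield $F_1\subseteq F$ finitely generated over $k$, and linear disjointness gives $F=F_1$.

(2) This field is stable under $f^*$, and it is algebraically disjoint from $K$ over $k$. As $k$ is algebraically closed, it is linearly disjoint from $K$.

(3) The divisor $f(P)$ is $F$-vertical if and only if $\ord_P$ is non-trivial on $f^*F$. By (1), $F$ is algebraic over $f^*F$. So a valuation is trivial on one of these fields if and only if it is trivial on the other.
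\end{proof}

\subsection{Values on the leaves}

\begin{Proposition}\label{Pro:nec}
Let $\overline D$ be effective and satisfy \eqref{eq:can}. Let $\Gamma$ be the group generated by the constituents of $\varphi$ and their pull-backs by the iterates of $f$. In case {\rm(A)}, $\dim\Gamma_\RR\leqslant\dim X$. In case {\rm(G)}, $k(\Gamma)$ is a constant factor.
\end{Proposition}

\begin{proof}
We use Section~\ref{Sec:leaves}, with $\Lambda$ the set of constituents of $\varphi$. Write $Q=\sum_{j=0}^Nq_jT^j$. Let $Z$ be a leaf, and let $b_v$ be the pull-back to $Z^\nu$ of $\sum_{j=0}^Nf^{j*}g_v$. The identity \eqref{eq:restr} holds also for Green functions, so $(B_N,b)$ is canonical for $h$. Since $\psi_N|_Z$ is constant, $Q_m(h^*)B_N=0$, and $B_N$ is expanding by Lemma~\ref{Lem:finite}. Lemma~\ref{Lem:expanding} gives $c\in K^\times_\RR$ with $\inf b_v=\log|c|_v$ for all $v$.

As $b_v\geqslant0$, we have $c^{-1}\in\mathcal B$. Since $\mathcal B$ is a group, it follows that $\inf b_v=0$ for all $v$. Let $\varphi(Z)\in K^\times_\RR$ be the value of $\varphi$ on $Z$. By \eqref{eq:can} and $g_v\geqslant0$,
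\[
\bigl|\log|\varphi(Z)|_v\bigr|\leqslant\bigl(\max\nolimits_j|q_j|\bigr)\,b_v .
\]
Taking the infimum, we obtain $\varphi(Z)\in\mathcal B$. By Conventions and terminology~\ref{CT:const}, the value on $Z$ of each constituent of $\varphi$ is a root of unity in case (A). In case (G) it is torsion in $K^\times/k^\times$, hence lies in $k^\times$. Since $f(Z)$ is again a leaf, the same is true for every element of $\Gamma$.

In case (A), take $t_1,\dots,t_r\in\Gamma$ with $r>\dim X$. The closure of the image of $(t_1,\dots,t_r):X\dashrightarrow\mathbb G_m^r$ is a proper subvariety. By Proposition~\ref{Pro:dense}, its torsion points are Zariski dense in it. By Laurent's theorem \cite{La}, such a subvariety in characteristic zero is a translate of a subtorus by a torsion point. Hence $t_1,\dots,t_r$ are multiplicatively dependent.

In case (G), every element of the ring $k[\Gamma]\subseteq\Rat(X)$ restricts to an element of $k$ on every leaf. Suppose that $\sum c_it_i=0$, with $t_i\in k[\Gamma]$ and with $c_i\in K$ linearly independent over $k$. Then each $t_i$ vanishes on every leaf, so $t_i=0$ by Proposition~\ref{Pro:dense}. Hence $k(\Gamma)$ is linearly disjoint from $K$. It is clearly stable under $f^*$.
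\end{proof}

\begin{proof}[Proof of {\rm(1)$\Rightarrow$(2)$\Rightarrow$(3)} in Theorem~\ref{Thm:main}]
Replacing $\overline D$ by $\overline D+\widehat{(c)}$ multiplies $\varphi$ by the constant $c^{Q(1)}$, which does not affect (2). So (1)$\Rightarrow$(2) follows from Proposition~\ref{Pro:nec}.

Assume (2). Then $R(f^*)\varphi\in F^\times_\RR$ for some non-zero $R\in\RR[T]$, so all components of $(RQ)(f^*)D$ are $F$-vertical. Let $D'$ be the Weil divisor obtained from $D$ by deleting its $F$-vertical components. By Lemma~\ref{Lem:factor}\,(3), this deletion commutes with $f^*$. Hence $(RQ)(f^*)D'=0$, and the components of $D'$ are totally periodic by Lemma~\ref{Lem:finite}.
\end{proof}

\section{Sufficiency of the condition}\label{Sec:suff}

\subsection{Comparison with a constant system}

\begin{Proposition}\label{Pro:compare}
In case {\rm(G)}, let $D$ be effective, hyperbolic and special. Then there exist:
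\begin{enumerate}
\item[\rm(i)] a normal projective variety $X_0$ over $k$, with a surjective endomorphism $f_0$ and an effective hyperbolic divisor $D_0$;
\item[\rm(ii)] a normal projective variety $W$ over $K$, with a surjective endomorphism $h$;
\item[\rm(iii)] surjective morphisms $p:W\to X$ and $p_0:W\to X_{0,K}$, with $ph=f^mp$ and $p_0h=f_0^mp_0$ for some $m\geqslant1$,
\end{enumerate}
such that $\Delta:=p^*D-p_0^*D_0$ is expanding for $h$.
\end{Proposition}

\begin{proof}
Let $F$ be a constant factor such that every component of $D$ is totally periodic or $F$-vertical. By Lemma~\ref{Lem:factor}, we may assume that $F$ is algebraically closed in $\Rat(X)$. Let $\Sigma$ be the union of all iterated inverse images of the totally periodic components of $D$. It is a proper closed subset of $X$. Every component of every $f^{n*}D$ is $F$-vertical or contained in $\Sigma$.

\medskip
\textbf{Step 1}: \emph{specialisation.}
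Spread out $X$, $f$, $D$ and the relation $Q(f^*)D=(\varphi)$ over $S=\Spec A$, where $A\subseteq K$ is a smooth finitely generated $k$-algebra. We obtain a flat projective morphism $\mathcal X\to S$ with geometrically integral and normal fibres, a finite surjective $S$-endomorphism still denoted by $f$, and an effective $\RR$-Cartier divisor $\mathcal D$ whose support contains no fibre. We may assume that $\Sigma$ is defined over $A$ and that $F\subseteq\Rat(\mathcal X)$. The support of $f^{n*}\mathcal D$ contains no fibre, so all its components dominate $S$.

The field $F$ is algebraically closed in $\Rat(\mathcal X)$. Hence there are a smooth affine $k$-variety $Y$ with function field $F$ and a non-empty smooth open subset $\mathcal V\subseteq\mathcal X$ such that the induced map $\pi:\mathcal V\to Y$ is a faithfully flat morphism with geometrically irreducible fibres. We choose $\mathcal V$ so that $V:=\mathcal V\times_S\Spec K$ does not meet $\Sigma$.

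Consider a component of $f^{n*}\mathcal D|_{\mathcal V}$. Its valuation is non-trivial on $F$, so it does not dominate $Y$. It is thus contained in the inverse image of a prime divisor of $Y$. This inverse image is irreducible, so the two sets are equal. Therefore there are $\RR$-divisors $\delta_n$ on $Y$ such that
\begin{equation}\label{eq:delta}
f^{n*}\mathcal D|_{\mathcal V}=\pi^*\delta_n\qquad(n\geqslant0).
\end{equation}

Let $u:Y\dashrightarrow Y$ be induced by $f^*|_F$. By linear disjointness, $\mathcal V\to S\times_kY$ is dominant. So $\pi:V\to Y_K$ is dominant. Let $X_0$, $f_0$, $D_0$, $V_0$ and $\pi_0$ be the restrictions of $\mathcal X$, $f$, $\mathcal D$, $\mathcal V$ and $\pi$ to the fibre over a general point of $S(k)$. Then $\pi_0:V_0\to Y$ is dominant, $\pi_0f_0=u\pi_0$ as rational maps, and $D_0$ is effective and hyperbolic.

\medskip
\textbf{Step 2}: \emph{construction of $W$.}
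Consider the irreducible components of $V\times_{Y_K}V_{0,K}$ which dominate $Y_K$, and take their closures in $X\times X_{0,K}$. These form a non-empty finite set. Looking at the generic fibre over $Y_K$, we see that each has dimension $2\dim X-\dim Y$ and maps onto both factors. The finite morphism $f\times f_0$ preserves dimensions and is compatible with $u$, so it maps each of them onto one of them. Hence one of them is invariant under some $(f\times f_0)^m$. Let $W$ be its normalisation, $h$ the induced endomorphism, and $p,p_0$ the projections.

\medskip
\textbf{Step 3}: \emph{$\Delta$ is expanding.}
On the non-empty open set $p^{-1}(V)\cap p_0^{-1}(V_{0,K})$ we have $\pi p=\pi_0p_0$. By \eqref{eq:delta}, all the divisors
\[
h^{n*}\Delta=p^*f^{mn*}D-p_0^*f_0^{mn*}D_0
\]
vanish on this open set. So they span a finite-dimensional space. Moreover, $\Delta$ is hyperbolic for $h$. By Lemma~\ref{Lem:finite}, its components are totally periodic and $\Delta_1=(s)$ for some $s\in\Rat(W)^\times_\RR$.

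Replacing $h$ by an iterate, we may assume that $h^*P=P$ for each component $P$ of $\Delta_1$. Let $t$ be a constituent of $s$. Its divisor is supported in $\Delta_1$, so $h^*t/t$ is constant. Its divisor is also supported in the effective hyperbolic divisor $p^*D+p_0^*D_0$. By Corollary~\ref{Cor:eigen}, $t$ is constant. Hence $\Delta_1=0$.
\end{proof}

\subsection{Positivity of the Green functions}

\begin{proof}[Proof of {\rm(3)$\Rightarrow$(1)} in Theorem~\ref{Thm:main}]
If all components of $D$ are totally periodic, the assertion follows from Lemmas~\ref{Lem:finite} and~\ref{Lem:expanding}. This settles case (A). In case (G), we use the notation of Proposition~\ref{Pro:compare}. Every $v\in M$ is trivial on $k$, hence non-archimedean.

Let $E$ be an $\RR$-Cartier divisor on $X_0$. The constant model of $X_{0,K}$ defines a Green function of $E$, namely
\[
g_{E,v}(x)=-\log|e|_v(x),
\]
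where $e\in\Rat(X_0)^\times_\RR$ is a local equation of $E$ at the centre of $x$ on $X_0$. This construction is linear in $E$, commutes with $f_0^*$, and sends $(s)$ to $-\log|s|_v$. If $E$ is effective, then $g_{E,v}\geqslant0$. If $E$ is very ample and $(z_j)$ is a basis of $H^0(X_0,E)$, then $g_{E,v}=\log\max_j|z_j|_v$.

In particular $\overline D_0=(D_0,g_{D_0})$ is effective, and canonical for $f_0$. So $p^*\overline D-p_0^*\overline D_0$ is canonical for $h$, and its divisor $\Delta$ is expanding. Replace $h$ by an iterate so that $h^*\Delta_\lambda=\lambda\Delta_\lambda$. By Lemma~\ref{Lem:expanding}, there is $c\in K^\times_\RR$ such that
\begin{equation}\label{eq:G}
p^*g_v-\log|c|_v=p_0^*g_{D_0,v}+\sum_{\lambda\geqslant2}\gamma_{\lambda,v}\qquad(v\in M).
\end{equation}
Fix $v$ and denote the right-hand side by $G$. As $p$ is surjective, it suffices to show that $G\geqslant0$. The divisors $\Delta_\lambda$ need not be effective, so we use the minimum principle.

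Every $\RR$-Cartier divisor is a real combination of very ample ones. So there is a closed embedding $\iota_0$ of $X_0$ into a product of projective spaces, defined over $k$, for which $g_{D_0,v}$ is standard. Likewise there is a closed embedding $\iota$ of $W$ into a product $\mathbf P$ of projective spaces for which each $\Delta_\lambda$ has a standard Green function $\beta_\lambda$. For $n\geqslant0$ put
\[
\rho_n=(\iota_0p_0,\ \iota h^n),\qquad
G_n=p_0^*g_{D_0,v}+\sum_{\lambda\geqslant2}\lambda^{-n}h^{n*}\beta_\lambda .
\]
The morphism $\rho_n$ is finite, and $G_n$ is a $\rho_n$-standard Green function of the effective divisor $p_0^*D_0+\Delta=p^*D$. Moreover,
\[
G_n-G=\sum\nolimits_\lambda\lambda^{-n}h^{n*}(\beta_\lambda-\gamma_{\lambda,v})
\]
tends to $0$ uniformly.

Identify $X_0$ with its image under $\iota_0$. Then
\[
\rho_0\circ h^n=(f_0^{mn}\times\mathrm{id}_{\mathbf P})\circ\rho_n .
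\]
The endomorphism $f_0^{mn}\times\mathrm{id}_{\mathbf P}$ of $X_0\times\mathbf P$ is finite and defined over $k$. It therefore commutes with reduction and preserves the dimension of subvarieties of the special fibre. Hence $h^n(\Sh(\rho_n))\subseteq\Sh(\rho_0)$.

Put $C=\sum_\lambda\max_{\Sh(\rho_0)}|\beta_\lambda|$, which is finite by Lemma~\ref{Lem:min}. Since $g_{D_0,v}\geqslant0$, we obtain $G_n\geqslant-2^{-n}C$ on $\Sh(\rho_n)$. By Lemma~\ref{Lem:min}, the same inequality holds on $W_v^{\an}$. Letting $n\to\infty$ gives $G\geqslant0$. By \eqref{eq:G}, $\overline D+\widehat{(c)}$ is effective.
\end{proof}

\subsection{Corollaries and examples}

\begin{proof}[Proof of Corollary~\ref{Cor:Pn}]
Every hypersurface is linearly equivalent to a positive multiple of $D$. A non-trivial constant factor contains a non-constant function, so it has a vertical prime divisor. The first assertion thus follows from Theorem~\ref{Thm:main}.

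Let $n=1$. A totally periodic point exists if and only if an iterate of $f$ is conjugate to a polynomial. If $f\in k(z)$, then $k(z)$ is a constant factor. Conversely, let $F\neq k$ be a constant factor. Choose the coordinate $z$ so that $0$ and $\infty$ are $F$-vertical. By Lemma~\ref{Lem:unique} and Theorem~\ref{Thm:main}, there are effective canonical $\overline E_0$ and $\overline E_\infty$ with divisors $[0]$ and $[\infty]$. Lemma~\ref{Lem:expanding}, applied with the zero divisor, shows that $\overline E_0-\overline E_\infty=\widehat{(cz)}$ for some $c\in K^\times_\RR$.

By Proposition~\ref{Pro:dense}, applied to $[0]+[\infty]$ with $z\in\Lambda$, there are infinitely many periodic points $y$ whose orbits avoid $0$ and $\infty$. The restrictions of $\overline E_0$ and $\overline E_\infty$ to such a point are principal by Lemma~\ref{Lem:expanding}. Being effective, they are zero by (G). Hence $cz(y)\in\mathcal B=k^\times_\RR$. All the $z(y)$ therefore lie in one coset of $k^\times$. After rescaling $z$, the map $f$ sends infinitely many elements of $k$ into $k$. So $f\in k(z)$.
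\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:etale}]
Let $E$ be an effective special divisor which is $\RR$-linearly equivalent to $D$. It is hyperbolic and its components are totally periodic, so $E_1=0$ by Lemma~\ref{Lem:finite}. As $f$ is unramified, $E=E_1$. Conversely, the zero divisor is special.
\end{proof}

\begin{Example}\label{Ex:plane}
Let $K$ be an algebraic closure of $\CC(t)$, and consider the endomorphism
\[
f(x:y:z)=(x^2+y^2:xy:z^2+tx^2)
\]
of $\PP^2_K$. The field $\CC(x/y)$ is a constant factor, so the Dirichlet property holds when $D$ is a line.

The map is not conjugate to one defined over $\CC$. Indeed, on the line $y=0$ it induces $w\mapsto w^2+t$, so its differential at some fixed point has the eigenvalue $1+\sqrt{1-4t}\notin\CC$.

There is no totally periodic curve. Such a curve $P$ would satisfy $f^{m*}P=2^mP$, so one of its images would be a totally periodic component of the critical locus $z(x^2-y^2)=0$. But the inverse image of each of these three lines consists of two distinct lines. By Lemma~\ref{Lem:finite}, no effective representative of $D$ satisfies the finiteness condition of \cite{CM17}.
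\end{Example}

\begin{Example}
Let $f$ be one of the automorphisms of K3 surfaces over number fields studied in \cite{Si}. There are divisors $E^\pm$ with $f^*E^\pm\sim_\RR\alpha^{\pm1}E^\pm$ and $\alpha>1$, such that $D=E^++E^-$ is ample. Pineiro \cite{Pi} showed that $\overline E{}^+$ and $\overline E{}^-$ fail the Dirichlet property, because $E^\pm$ are not equivalent to effective divisors. There is no such geometric obstruction for $D$. Nevertheless $\overline D$ is canonical, with $Q=(T-\alpha)(T-\alpha^{-1})$, and it fails the Dirichlet property by Corollary~\ref{Cor:etale}.
\end{Example}

\begin{Example}
If $K$ is trivially valued, then $\Rat(X)$ is a constant factor and every divisor is special. So a canonical $\overline D$ satisfies the Dirichlet property if and only if $D$ is $\RR$-linearly equivalent to an effective divisor. For $Q=T-d$ and curves whose Picard group has rank one, this was obtained in \cite[\S5]{CM17}.
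\end{Example}

\begin{Remark}
The hypothesis on $Q$ cannot be omitted: if $f$ is the identity, every adelic $\RR$-Cartier divisor satisfies \eqref{eq:can} with $Q=T-1$. As for the base field, the proof of sufficiency only uses that the absolute values are trivial on $k$. The proof of necessity uses the description of $\mathcal B$. We do not know whether necessity holds over proper adelic curves which satisfy neither (A) nor (G).
\end{Remark}

\end{document}
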